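\documentclass[aps,prb,onecolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\dd}{\mathrm d}
\newcommand{\Hm}{\mathcal H}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}

\begin{document}
\title{Heisenberg Spins on an Elastic Cylinder Section: Exact Shrinking and Pearling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nonlinear $\sigma$-model and the bending of a cylinder section are treated together, with no assumption of small deformation. A sharp form of the Bogomol'nyi bound shows that the relaxed spins feel their support only through its conformal modulus. The swellings that perturbation theory places at the solitons are therefore absent. Instead there is an exact, \emph{uniformly shrunk} solution at every coupling, whose stability we determine. Among surfaces of revolution it is the unique ground state in an explicit range that includes arbitrarily strong shrinking. At weak coupling we classify the ground states for every length $\ell$, measured in units of the spontaneous radius. The shrunk cylinder is selected exactly when $\ell<2$ or $\pi<\ell<4$. For all other lengths, apart from $\pi$ and the even integers, an arbitrarily weak coupling produces \emph{pearling} of finite amplitude.
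\end{abstract}
\maketitle

\section{Introduction}

A soft tube with a magnetic coating can lower its exchange energy by changing shape. This is one of the oldest effects in curvilinear magnetism~\cite{review}, and related couplings are now studied in flexible rings and sheets~\cite{rings,Maslov}. Its simplest model is a continuum of Heisenberg spins on a surface with bending elasticity.

The driving force is geometric frustration: a soliton that does not fit its support lies above the Bogomol'nyi energy~\cite{BP,Bog}, and the support yields to reduce the excess~\cite{DVSB,torus}. For a cylinder section, Benoit, Dandoloff and Saxena~\cite{BDS} froze the soliton of the rigid cylinder and expanded the energy to second order in the deformation. They obtained a Lam\'e equation and predicted a global shrinking with a swelling at each kink. Deformation localized at the kink remains the usual picture~\cite{SKC}. Here we let the spins relax, keep the full bending energy, and allow deformations of any size. The shrinking survives and obeys an exact law, while the swellings at the kinks disappear. We also find when the shrunk cylinder is stable, when it is the ground state, and what replaces it.

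As in Ref.~\onlinecite{BDS}, the Hamiltonian of a surface $\mathcal S$ carrying a unit magnetization $\mathbf n$ is the sum of the exchange and bending~\cite{Helfrich} energies,
\begin{equation}\label{H}
\Hm=\Hm_{magn}+\Hm_{el}
=J\iint_{\mathcal S}|\nabla\mathbf n|^2\,\dd S
+\tfrac12k_c\iint_{\mathcal S}(H-H_0)^2\,\dd S ,
\end{equation}
with no constraint on area or volume. Here $H$ is the average of the principal curvatures. The spontaneous radius is the unit of length, so $H_0=\frac12$. The section has length $\ell$ (written $2\Delta\zeta$ in Ref.~\onlinecite{BDS}), and $\kappa=J/k_c>0$ is the relative coupling.

\section{Rigid section of arbitrary shape: a sharp energy bound}

We begin with a fixed support, which may be any smooth annulus.

\subsection{Formulation}

An annulus has conformal coordinates $0\le t\le T$ and $\varphi$ modulo $2\pi$, in which its metric is proportional to $\dd t^2+\dd\varphi^2$. The number $T$ is its \emph{modulus}. The exchange energy is conformally invariant, so in terms of the polar angles of $\mathbf n$,
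\begin{equation}
\Hm_{magn}=J\iint\left[\Theta_t^2+\Theta_\varphi^2+\sin^2\Theta\,(\Phi_t^2+\Phi_\varphi^2)\right]\dd t\,\dd\varphi .
\end{equation}
On surfaces of revolution the coordinate $t$ is already in use for this model~\cite{CSD}.

We label the spin sectors by positive integers $(p,q)$, which are $(q_\zeta,q_\varphi)$ in Ref.~\onlinecite{BDS}. The sector $(1,q)$ consists of \emph{all} $C^1$ fields of degree $q$ that point north at $t=0$ and south at $t=T$. For $p\ge2$ the sector consists of the fields with $\Phi=q\varphi+\text{const}$ and with $\Theta=\Theta(t)$ running from $0$ to $p\pi$. We keep the symmetric form in this case because successive kinks carry opposite charges. The degree is $q[1-(-1)^p]/2$, so topology alone does not fix $p$.

\subsection{Derivation of the minimizing solitons}

Write $s=\sin\Theta$ and define $m=m(T)>0$ by
\begin{equation}\label{m}
\int_0^\pi\frac{\dd\Theta}{\sqrt{s^2+m}}=\frac{qT}{p}.
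\end{equation}
The function $m(T)$ decreases strictly from $\infty$ to $0$, and $m\le(p\pi/qT)^2$. Set
\[
\beta=\frac{s}{\sqrt{s^2+m}},\qquad
U=\int_0^\Theta\frac{\dd\Theta}{\sqrt{s^2+m}},\qquad
\mathcal J=s\,(\Theta_t\Phi_\varphi-\Theta_\varphi\Phi_t).
\]
Since $m|\nabla U|^2=(1-\beta^2)|\nabla\Theta|^2$, the energy density decomposes as
\begin{equation}\label{dec}
|\nabla\mathbf n|^2=m|\nabla U|^2+2\beta\mathcal J
+(s\Phi_\varphi-\beta\Theta_t)^2+(s\Phi_t+\beta\Theta_\varphi)^2 .
\end{equation}
For $m\to0$ this is Bogomol'nyi's decomposition. The use of a weighted Jacobian follows the method of free Lagrangians for maps between annuli~\cite{IO,Kalaj}.

The function $U$ is Lipschitz on the support. The gradients of $U$ and $\mathbf n$ vanish almost everywhere on the set where $\mathbf n$ is at a pole, so this set does not contribute. As $U$ rises from $0$ to $qT$ between the edges, the Schwarz inequality gives
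\[
\iint|\nabla U|^2\,\dd t\,\dd\varphi\ge2\pi q^2T=2\pi pq\int_0^\pi\frac{\dd\Theta}{\sqrt{s^2+m}} .
\]
The degree formula for $p=1$, or direct integration for $p\ge2$, gives
\[
\iint\beta\mathcal J\,\dd t\,\dd\varphi=2\pi pq\int_0^\pi\frac{s^2\,\dd\Theta}{\sqrt{s^2+m}} .
\]
Hence
\begin{equation}\label{bound}
\Hm_{magn}\ge8\pi Jpq\,\mathcal E(m),\qquad
\mathcal E(m)=\frac14\int_0^\pi\frac{2s^2+m}{\sqrt{s^2+m}}\,\dd\Theta .
\end{equation}
Equality requires $U=qt$ and the vanishing of both squares in (\ref{dec}), that is,
\begin{equation}\label{sol}
\Theta_t=q\sqrt{\sin^2\Theta+m},\qquad\Theta_\varphi=0,\qquad\Phi=q\varphi+\text{const}.
\end{equation}
This is the sine-Gordon soliton of Ref.~\onlinecite{BDS}, written in the variable $t$.

\medskip\noindent
\textbf{Result 1.} \emph{On any annulus, the soliton (\ref{sol}) is the only minimizer in its sector, up to the constant in $\Phi$. For $p=1$ it is the absolute minimum of its homotopy class, with no symmetry assumed of the spins or of the support.}

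\subsection{Geometric frustration}

We measure the excess over $8\pi Jpq$ in units of $\pi k_c/4$ and call it $F$. Equations (\ref{m}) and (\ref{bound}) give $4\,\dd\mathcal E=-(mq/p)\,\dd T$, so
\begin{equation}\label{F}
F(T)=32\kappa pq\,[\mathcal E(m)-1],\qquad
F'(T)=-8\kappa q^2m(T),\qquad
0<F(T)\le\frac{8\pi^2\kappa p^2}{T}.
\end{equation}
The last bound follows by integrating $F'$ from $T$ to $\infty$. Thus $F$ is strictly decreasing and strictly convex, and the relaxed spins act on the support only by trying to increase $T$.

It follows that no deformation is attached to an individual kink. For any integer $j\ge1$, the parameters $(p,q,\kappa)$ and $(jp,jq,\kappa/j^2)$ give the same function $F$. They therefore give the same equilibrium shapes, although the numbers of kinks differ. This holds for any elastic energy and any edge conditions on the shape.

To compare with Ref.~\onlinecite{BDS}, take the radius $1+\Lambda(z)$, for which $T=\int(1+\Lambda_z^2)^{1/2}(1+\Lambda)^{-1}\dd z$. To second order,
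\[
F(T)-F(\ell)=8\kappa q^2m\int\left(\Lambda-\Lambda^2-\tfrac12\Lambda_z^2\right)\dd z
+\tfrac12F''(\ell)\Big(\int\Lambda\,\dd z\Big)^2 .
\]
With frozen spins one finds instead $8\kappa q^2\int[m(\Lambda-\frac12\Lambda_z^2)+\Lambda^2\sin^2\Theta]\,\dd z$. The term $\Lambda^2\sin^2\Theta$ produces the Lam\'e potential and the swellings. The relaxation of the spins enters at the same order and removes it.

\section{Elastic cylinder section: uniform shrinking}

We now let the support move. Reference~\onlinecite{BDS} does not specify edge conditions for the shape. We let the edges slide on the planes $z=0$ and $z=\ell$, which the surface meets at right angles. The section then extends by reflection to a periodic tube.

\subsection{Deformable metric}

With the spins relaxed, the Hamiltonian (\ref{H}) becomes exactly
\begin{equation}
\Hm=8\pi Jpq+\frac{\pi k_c}{4}\,G,\qquad G=W+F(T),\qquad
W=\frac1{2\pi}\iint(2H-1)^2\,\dd S .
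\end{equation}
Let $\mathcal X$ be the Hilbert space of functions on $[0,\ell]$ with square-integrable second derivative and zero slope at both ends. A \emph{shape} is a surface of revolution with radius $r(z)>0$ in $\mathcal X$, and a \emph{ground state} is a shape of least $G$. Surfaces without axial symmetry are considered in Secs.~\ref{stab} and~\ref{release}.

Let $\psi\in(-\pi/2,\pi/2)$ be the angle between the meridian and the axis. The arc length is $r\,\dd t$. With a prime for $\dd/\dd t$, a shape satisfies
\begin{equation}\label{ode}
r'=r\sin\psi,\qquad z'=r\cos\psi,\qquad\psi'=\cos\psi-r-e,\qquad\psi(0)=\psi(T)=0,
\end{equation}
where $e=r(2H-1)$. Below, integrals with no differential are over $t\in[0,T]$. We have
\begin{equation}\label{id}
W=\int e^2,\qquad\ell=\int r\cos\psi,\qquad\int r\psi'=-\int r\psi\sin\psi ,
\end{equation}
and $\int f(\psi)\psi'=0$ for every continuous $f$.

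\subsection{Derivation of the shrinking law and its stability}\label{stab}

A cylinder of radius $\lambda$ has $T=\ell/\lambda$ and bending energy
\begin{equation}
w(T)=\frac{(T-\ell)^2}{T},\qquad\frac{\dd w}{\dd T}=1-\lambda^2 .
\end{equation}
The strictly convex function $w+F$ has a unique minimum $G_0$, attained at $T_0=\ell/\lambda$ with
\begin{equation}\label{law}
\lambda^2=1-8\kappa q^2\,m(\ell/\lambda).
\end{equation}
We call this the \emph{shrunk cylinder}. Solving (\ref{law}) for $\kappa$ shows that $\lambda$ decreases strictly from $1$ to $0$ as $\kappa$ grows from $0$ to $\infty$.

Put $\mu=1-\lambda^2$ and $x=z/\lambda$. Perturb the radius to $\lambda[1+h(x,\varphi)]$, with $h_x=0$ at the edges. In units of $\lambda^2$ the area element is $\sqrt g=[(1+h)^2(1+h_x^2)+h_\varphi^2]^{1/2}$. To second order,
\begin{align*}
\sqrt g&=1+h+\tfrac12(h_x^2+h_\varphi^2),\qquad
\sqrt g\,g^{xx}=1+h+\tfrac12(h_\varphi^2-h_x^2),\\
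2\lambda H&=1-h-h_{xx}-h_{\varphi\varphi}+h^2+2hh_{\varphi\varphi}+\tfrac12(h_\varphi^2-h_x^2).
\end{align*}
With $\langle\cdot\rangle$ the average over $x$ and $\varphi$, the bending energy is $W=T_0\langle(2\lambda H-\lambda)^2\sqrt g\rangle$.

The quantity $2\pi/T$ is the least Dirichlet integral of a function equal to $0$ on one edge and $1$ on the other. Write this function as $(x+v)/T_0$, with $v=0$ at the edges. To the same order,
\[
T_0/T=1+\langle h\rangle+\tfrac12\langle h_\varphi^2-h_x^2\rangle
+\min_v\,\langle2hv_x+v_x^2+v_\varphi^2\rangle .
\]
The first variations are $\delta T=-T_0\langle h\rangle$ and $\delta W=\mu\,\delta T$. By (\ref{law}), $\delta G=0$ for every $h$. The shrunk cylinder carrying the soliton (\ref{sol}) is thus an exact solution of the coupled problem.

The second variation is diagonal in the modes $\cos kx\,\cos\nu\varphi$ and $\cos kx\,\sin\nu\varphi$, where $k=k_j=j\pi/T_0$. It is positive on the constant mode, by the convexity of $w+F$. For any other mode put $K^2=k^2+\nu^2$. The minimum over $v$ is $-k^2\langle h^2\rangle/K^2$, and
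\begin{align*}
T/T_0&=1+\left[\tfrac12(k^2-\nu^2)+k^2/K^2\right]\langle h^2\rangle,\\
W/T_0&=(1-\lambda)^2+\left[(K^2-1)^2+(1-\lambda)(k^2-\nu^2)+\tfrac12(1-\lambda)^2K^2\right]\langle h^2\rangle .
\end{align*}
The bending part is classical~\cite{OYH}; see Ref.~\onlinecite{MU} for recent work on its instabilities. Combining the two lines gives $G-G_0=T_0\,\Omega\,\langle h^2\rangle$, where
\begin{equation}\label{Om}
\Omega(k,\nu)=(K^2-1)^2+(1-\lambda)^2k^2-\mu k^2/K^2 .
\end{equation}

For $\nu=0$ this equals $(k^2-\lambda)^2-\mu k^2$. It is negative exactly in the band
\begin{equation}\label{band}
k_-<k<k_+,\qquad k_\pm(\lambda)=\tfrac12\left(\sqrt{1-\lambda^2+4\lambda}\pm\sqrt{1-\lambda^2}\right).
\end{equation}
The band has width $\sqrt\mu$. It contains $[\lambda,1]$, because there $|k-\lambda/k|\le1-\lambda<\sqrt\mu$.

For $\nu\ge2$ we have $\Omega\ge8$. For $\nu=1$ the mode $k=0$ is a translation, and otherwise $\Omega>k^2(k^2-\mu)$. If no $k_j$ lies in $[k_-,k_+]$, the spacing $k_1$ exceeds $\sqrt\mu$, so these buckling modes are stable too.

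When $\ell<\pi$ we have $k_1>\lambda>k_-$, and stability means $k_1>k_+$. Since $k_+k_-=\lambda$, this reads $k_-(\lambda)>\ell/\pi$. The function $k_-(\lambda)$ is increasing, and solving for $\lambda$ gives the threshold below.

\medskip\noindent
\textbf{Result 2.} \emph{The shrunk cylinder (\ref{law}) is an exact solution for all $\ell,\kappa,p,q$. The second variation of $G$ is positive for all deformations other than translations, axisymmetric or not, if and only if no $j\pi\lambda/\ell$ lies in $[k_-,k_+]$. For $\ell<\pi$ the condition is}
\begin{equation}\label{lc}
\lambda>\lambda_c=\frac{\ell\left(\pi\ell+\sqrt{\pi^4+\pi^2\ell^2-\ell^4}\right)}{\pi(\pi^2+\ell^2)} .
\end{equation}

\subsection{Derivation of absolute minima}

To pass to finite deformations, we compare each shape with the cylinder of the same modulus. This is an analogue, with spontaneous curvature, of minimizing the Willmore energy in a conformal class~\cite{BPP,NS}.

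Put $R=\ell/T$. Expanding $e^2$ gives
\[
W-w(T)=\int\left[(r+\psi')^2-\sin^2\psi-R^2\right].
\]
For $0\le a\le1$ let $B=R\cos\psi+a\psi\sin\psi$ and $\chi=a\psi'+B$. By (\ref{id}),
\[
\int(r+\psi')\chi=R^2T+a\int\psi'^2,\qquad\int\chi^2=\int(a^2\psi'^2+B^2).
\]
We use $(r+\psi')^2\ge2(r+\psi')\chi-\chi^2$ and then Wirtinger's inequality $\int\psi'^2\ge(\pi/T)^2\int\psi^2$. The radius drops out, leaving
\begin{equation}\label{master}
W-w(T)\ge\int\Big[(2a-a^2)\frac{\pi^2}{T^2}\psi^2-V\Big],
\end{equation}
where $V=\sin^2\psi+B^2-R^2$ has the two forms
\begin{subequations}
\begin{align}
V&=\sin^2\psi+a^2\psi^2-(R\sin\psi-a\psi\cos\psi)^2\label{Va}\\
&=(1-R^2)\sin^2\psi+2Ra\,\psi\sin\psi\cos\psi+a^2\psi^2\sin^2\psi .\label{Vb}
\end{align}
\end{subequations}

First take $a=\gamma=(\sqrt5-1)/2$, for which $2\gamma-\gamma^2=\gamma(1+\gamma^2)$. By (\ref{Va}), $V<(1+\gamma^2)\psi^2$ wherever $\psi\ne0$. Every shape that is not a cylinder therefore obeys
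\begin{equation}\label{gold}
W>w(T)\qquad\text{if }T\le T_g=\pi\sqrt\gamma\approx2.47 .
\end{equation}
No larger constant works for all $\ell$. Indeed $k_+(\gamma)=\gamma^{-1/2}$, and $W-w(T)$ also has the second variation (\ref{Om}) on nonconstant modes. So the inequality fails near a cylinder of radius $\gamma$ and modulus slightly above $T_g$.

Next let $1\le\ell<\pi$ and $\lambda_c\le R<1$. Then $\pi/T\ge k$, where now $k=k_+(R)$. Also $R>\frac13$, because $k_-(\frac13)=(\sqrt5-\sqrt2)/3<1/\pi$. Take $a=\sqrt{1-R^2}/k=1-R/k^2$, so that
\[
(2a-a^2)k^2=1-R^2+2Ra .
\]
All terms of the series $\cot\psi=1/\psi-\psi/3-\cdots$ after the first have negative coefficients. Hence $\sin^{-2}\psi-\psi^{-2}>\frac13$ and $\sin^{-2}\psi-\psi^{-1}\cot\psi>\frac23$. Multiplying by $\psi^2\sin^2\psi$ and inserting into (\ref{Vb}) gives, for $\psi\neq0$,
\[
V<(1-R^2+2Ra)\psi^2-\tfrac13(1-R^2+4Ra-3a^2)\,\psi^2\sin^2\psi .
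\]
The last bracket equals $a(k^2+3R/k^2+3R-3)$, which is at least $a(k-1/k)^2\ge0$. By (\ref{master}), every shape that is not a cylinder obeys
\begin{equation}\label{sharp}
W>w(T)\qquad\text{if }1\le\ell<\pi\text{ and }\ell<T\le\ell/\lambda_c .
\end{equation}

Finally we need a bound for large $T$, which covers shapes with thin necks. Let $\sigma=\max|\sin\psi|$, and let $y=\pm(\sigma^2-\sin^2\psi)^{1/2}$ have the sign of $\psi'$. Now take $\chi=\cos\psi-y$. Then $0\le\chi\le2\cos\psi$ and $\chi(2\cos\psi-\chi)=1-\sigma^2$, so
\[
e^2\ge2e\chi-\chi^2\ge1-\sigma^2+2|y\psi'|-2\psi'\cos\psi-4r\cos\psi .
\]
Since $|\sin\psi|$ goes from $0$ to $\sigma$ and back, $\int|y\psi'|\ge2\int_0^\sigma(\sigma^2-u^2)^{1/2}\dd u=\pi\sigma^2/2$. Integrating,
\begin{equation}\label{neck}
W\ge(1-\sigma^2)T+\pi\sigma^2-4\ell\ge\min(T,\pi)-4\ell .
\end{equation}

By (\ref{gold}), every shape with $T\le T_g$ other than the shrunk cylinder has $G>G_0$. By (\ref{neck}), so does every shape with $T>T_g$, provided $G_0\le T_g-4\ell$. The bound in (\ref{F}) gives
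\[
G_0\le\min_T\left[w(T)+8\pi^2\kappa p^2/T\right]=2\sqrt{\ell^2+8\pi^2\kappa p^2}-2\ell ,
\]
so it suffices that $32\kappa p^2/\gamma+4\ell/T_g\le1$. Likewise (\ref{sharp}) excludes competitors with $\ell<T\le\ell/\lambda_c$, while those with $T\le\ell$ have $G\ge F(\ell)>G_0$.

\medskip\noindent
\textbf{Result 3.} \emph{The shrunk cylinder is the unique ground state whenever}
\begin{equation}\label{range}
52\,\kappa p^2+1.62\,\ell\le1 .
\end{equation}
\emph{For $1\le\ell<\pi$, and all the way to the threshold $\lambda=\lambda_c$, it is the unique minimizer among the shapes with $T\le\ell/\lambda_c$.}

\medskip
The range (\ref{range}) includes arbitrarily strong shrinking. At fixed $\kappa$, Eq.~(\ref{law}) bounds $T_0$ from below, so $\lambda=\ell/T_0\to0$ as $\ell\to0$.

\section{Elastic cylinder section: pearling}

The quadratic part of $W$ at the unit cylinder is $\int(\Lambda+\Lambda_{zz})^2\dd z$, of which Ref.~\onlinecite{BDS} retains the term $\Lambda^2$. The full expression vanishes on ripples of period $2\pi$. We now follow these ripples to finite amplitude.

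\subsection{Shapes without bending energy}

The shapes with $W=0$ are the unit cylinder and Delaunay's unduloids~\cite{Delaunay}, which are familiar from the pearling of nonmagnetic tubes~\cite{DH,CR}. For $e=0$ and $r(0)=1+\epsilon$ with $|\epsilon|<1$, the solution of (\ref{ode}) is
\begin{equation}\label{und}
r=\dn t+\epsilon\cn t,\qquad\sin\psi=-\epsilon\sn t,\qquad\cos\psi=\dn t ,
\end{equation}
where the Jacobi functions have parameter $\epsilon^2$. For $\epsilon\ne0$ the edge conditions require a whole number $N$ of half waves. In terms of complete elliptic integrals,
\begin{equation}\label{EK}
\ell=2N\,\mathrm E(\epsilon^2),\qquad T=2N\,\mathrm K(\epsilon^2)>N\pi .
\end{equation}
A pair $\pm\epsilon$ of such unduloids exists exactly when $2N<\ell<N\pi$. At fixed $\ell$, both $|\epsilon|$ and $T$ increase with $N$. There are none for $\ell\in(0,2]\cup[\pi,4]$. For any other $\ell$ that is not an even integer, the largest admissible $N$ is $\lfloor\ell/2\rfloor$.

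An unduloid can also be dilated by a factor $c$ to fit any given length. It keeps its modulus and acquires the bending energy
\[
W=(1-c)^2\int r^2=2N(1-c)^2\left[2\mathrm E-(1-\epsilon^2)\mathrm K\right].
\]
As $\epsilon\to1$ we have $c\to\ell/2N$ and $F(T)\to0$. For every coupling, therefore,
\begin{equation}\label{sat}
\inf G\le\min_{N\ge1}\frac{(\ell-2N)^2}{N}.
\end{equation}

\subsection{Derivation of the ground states}

We first prove a compactness property. \emph{If $\ell$ is not an even integer, every sequence of shapes with $W\to0$ has a subsequence converging in $\mathcal X$ to one of the shapes (\ref{und}).} We pass to subsequences without further mention.

Set $C=\int\cos^2\psi$, $L=\int r$ and $A=\int r^2$. Integration by parts in (\ref{ode}) gives
\[
\int e\cos\psi=C-\ell,\qquad
\int er\cos\psi=L-\int_0^\ell r\,\dd z,\qquad
\int er=\ell-A+\int r\psi\sin\psi .
\]
The first identity gives $(C-\ell)^2\le WC$, so $C\to\ell$. Since $\ell\ge C\min r$, eventually $\min r\le2$. As $|(r^2)'|\le2r^2$, it follows that $r^2\le4+2A$. The other two identities then give
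\[
L\le\ell\sqrt{4+2A}+\sqrt{WA},\qquad A\le\ell+\tfrac\pi2L+\sqrt{WA}.
\]
Hence $A$, $L$ and $r$ are bounded.

Now consider $D=r\cos\psi-r^2/2$, the classical first integral of Delaunay's surfaces. On a general shape $D'=er\sin\psi$, so $D$ varies by at most $\sqrt{WA}$. It therefore converges uniformly to a constant $D_0$.

Suppose $D_0\ne0$. Then $r$ stays away from zero, so $T$ is bounded, and $T\ge C\to\ell$. By Gronwall's inequality $(r,\psi)$ converges uniformly to a solution of (\ref{ode}) with $e=0$. On this solution $\psi'=D_0/r-r/2$. As $\psi$ vanishes at both ends, $D_0$ must be positive. Hence $0<r(0)<2$, and the limit is (\ref{und}). In particular $\cos\psi$ stays away from zero. So $r_{zz}=\psi'/(r\cos^3\psi)$ converges in the mean square, which gives convergence in $\mathcal X$.

Suppose $D_0=0$. Parametrized by arc length, the meridians have bounded length $L$ and converge uniformly. On compact intervals where the limiting radius is positive, (\ref{ode}) again passes to the limit with $e=0$. There $\cos\psi=r/2$, and $\psi$ decreases at the rate $\frac12$ per unit length. Each component of $\{r>0\}$ is thus an arc of a circle of radius $2$ centered on the axis. It ends either on the axis or at an edge with $\psi=0$, so its height is $4$ or $2$. There are finitely many such arcs, since $L$ is bounded. The rest of the limit curve has no height, because
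\[
\int_{\{r\le\delta\}}r\cos\psi\le\sqrt{C\,\delta L}\qquad\text{for every }\delta>0 .
\]
So $\ell$ is an even integer, which was excluded. This proves the compactness property.

Now fix $\ell$, not an even integer, and let $\kappa$ be small. Let $T_*$ be the largest modulus among the finitely many shapes (\ref{und}) of length $\ell$. Then $\inf G\le F(T_*)$, and any shape with $G\le F(T_*)$ has
\[
W\le F(T_*)=O(\kappa),\qquad T\ge T_* .
\]
By compactness, as $\kappa\to0$ all such shapes lie in arbitrarily small neighborhoods in $\mathcal X$ of the shapes (\ref{und}) with modulus $T_*$. A minimizing sequence therefore converges weakly in $\mathcal X$, and hence in $C^1$, to a shape. Under this convergence $T$ is continuous. Also $W$ is lower semicontinuous, because $e$ is affine in $r_{zz}$. So ground states exist, and they approach the shapes of modulus $T_*$.

If $\ell\in(0,2)\cup(\pi,4)$, the only shape (\ref{und}) is the unit cylinder. The form $\int(\Lambda+\Lambda_{zz})^2\dd z$ is coercive on $\mathcal X$, since $\ell$ is not a multiple of $\pi$. Both $W$ and $T$ are smooth near $r=1$. For small $\kappa$, then, $G$ is strictly convex on a fixed ball about $r=1$. This ball contains the ground states and the shrunk cylinder. All of them are critical points, so they coincide.

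Conversely, let $\ell\notin(0,2)\cup(\pi,4)$, and let $\kappa$ be arbitrary. Let $N$ be the least integer with $N\pi\ge\ell$. Then $\ell\ge2N$: this is the hypothesis for $N=1,2$, and it follows from $(N-1)\pi>2N$ for $N\ge3$. There are three cases.
\begin{itemize}
\item If $\ell$ is an even integer, (\ref{sat}) gives $\inf G=0$. This is not attained, since $F>0$.
\item If $N\pi\le T_0$, then $k_N\in[\lambda,1]$ lies in the band (\ref{band}). The shrunk cylinder is unstable.
\item Otherwise $2N<\ell<T_0<N\pi$. The unduloid (\ref{EK}) exists and has $G=F(T)<F(T_0)<G_0$.
\end{itemize}

\noindent
\textbf{Result 4.} \emph{For $\ell\in(0,2)\cup(\pi,4)$ the shrunk cylinder is the unique ground state at all sufficiently small $\kappa$. For every other length it is not a ground state at any $\kappa>0$, and one of the following holds.}
\begin{enumerate}
\item[(i)] \emph{If $\ell$ is an even integer, no ground state exists at any $\kappa$. The energy $8\pi Jpq$ is approached by closing necks.}
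\item[(ii)] \emph{If $\ell=\pi$, ground states exist for small $\kappa$. They are not cylinders, but they tend to the unit cylinder as $\kappa\to0$.}
\item[(iii)] \emph{For all remaining lengths, ground states exist for small $\kappa$. As $\kappa\to0$ they approach the pair of unduloids (\ref{und}) with}
\begin{equation}\label{select}
N=\lfloor\ell/2\rfloor,\qquad\mathrm E(\epsilon^2)=\ell/2N .
\end{equation}
\end{enumerate}

\subsection{Frustration release}\label{release}

The support has two ways to increase its modulus. Shrinking always costs bending energy, whereas pearling costs none if an unduloid fits between the planes. In case (iii) the spins select the unduloid with the thinnest necks. Its radius oscillates between $1-|\epsilon|$ and $1+|\epsilon|$, however weak the coupling. By (\ref{select}), the number and size of the bulges depend on $\ell$ alone and are unrelated to the number of kinks. At strong coupling, (\ref{sat}) bounds the excess energy by a multiple of $k_c$ that is independent of $J$, $p$ and $q$.

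If the support may leave the class of surfaces of revolution, the release can be complete. We use the standard construction of spheres joined by small necks~\cite{Kap,Scharrer}. As $\epsilon\to1$, the part of an unduloid between two consecutive bulges converges to two touching hemispheres of radius $2$. The convergence is smooth away from the contact point. Fix a small $\delta$, and interpolate with a cutoff function between each sheet and its sphere on $\delta<r<2\delta$. This gives an embedded junction whose bending energy tends to $0$ and whose modulus tends to $\infty$.

For $\ell>2$, choose heights $0=z_0<\dots<z_M=\ell$ with steps of at most $4$, and with any intermediate heights in $(2,\ell-2)$. For $\ell\le4$ we take $M=1$. Center spheres of radius $2$ at these heights. Shift them horizontally, always in the same direction, so that neighbors touch. The other pairs of centers are then at least $4\sqrt2$ apart. Keep the inner halves of the two end spheres, and insert a junction at each contact.

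The resulting annulus is embedded, lies between the planes and meets them at right angles. It has $W\to0$. It also has $T\to\infty$, since the modulus of an annulus is at least that of any subannulus separating its edges. The case $\ell=2$ is covered by (\ref{sat}).

\medskip\noindent
\textbf{Result 5.} \emph{For every $\ell\ge2$ and $\kappa>0$, the infimum of $\Hm$ over embedded annuli with no symmetry imposed is $8\pi Jpq$. It is not attained.}

\section{Conclusion}

Once the spins relax, geometric frustration on a cylinder section depends on a single number, the conformal modulus. The global shrinking predicted in Ref.~\onlinecite{BDS} becomes the exact law (\ref{law}), with no swelling at the solitons. The shrunk cylinder loses stability through the band (\ref{band}). Among surfaces of revolution it is the weak-coupling ground state exactly for $\ell<2$ and $\pi<\ell<4$. Other lengths release their frustration by pearling or by closing necks. A Zeeman or anisotropy term breaks conformal invariance, so these results do not exclude localized deformations in a field~\cite{CSD}.

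Two questions remain open. We have not determined the ground states at finite coupling beyond the ranges above. For $\ell<2$, we have proved stability against deformations without axial symmetry, but not absolute minimality among them.

\end{document}
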